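\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Y}{\mathbb Y}
\newcommand{\dv}{\mathbf d_{\rm var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A monotone coupling in Young graph and Thoma theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bufetov and Gorin proved that the projections between the levels of the Young graph respect the
stochastic order induced by dominance. We give a short proof of a stronger statement: if the row
that loses a box is read off from one uniform random number, common to all diagrams, then the
removal of a box is an order preserving map. The proof consists of two applications of Karamata's
inequality.

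We also shorten the passage from monotonicity to the Thoma theorem. It now rests on the Pieri rule
and on one expectation, and needs no law of large numbers.
\end{abstract}

\section{Introduction}

\subsection{Problem setup and results}

Let $\Y_n$ be the set of partitions $\lambda=(\lambda_1\ge\lambda_2\ge\dots\ge0)$ of $n$, viewed as
Young diagrams with $|\lambda|=n$ boxes, and let $\lambda'$ be the transpose of $\lambda$. We write
$\mu\nearrow\lambda$ when $\mu$ is $\lambda$ with one box removed; these pairs are the edges of the
Young graph. Let $\dim(\lambda)$ count the chains $\emptyset\nearrow\dots\nearrow\lambda$, so that
$\dim(\lambda)=\sum_{\mu\nearrow\lambda}\dim(\mu)$. A measure $\rho$ on $\Y_n$ has a
\emph{projection} to $\Y_{n-1}$,
$$
 (\pi^n_{n-1}\rho)(\mu)=\sum_{\lambda:\,\mu\nearrow\lambda}\frac{\dim(\mu)}{\dim(\lambda)}\,\rho(\lambda),
$$
and composing these maps gives $\pi^n_k$ for $0\le k\le n$. Probability measures $M_n$ on $\Y_n$,
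$n\ge0$, form a \emph{coherent system} if $\pi^n_kM_n=M_k$ whenever $k\le n$.

Coherent systems encode the characters of the infinite symmetric group, and they are classified in
terms of symmetric functions. Let $\Lambda=\mathbb R[p_1,p_2,\dots]$ be the algebra of symmetric
functions, with power sums $p_j$ and Schur functions $s_\lambda$. Let $\Omega$ consist of the pairs
$\omega=(\alpha,\beta)$ of non-increasing non-negative sequences with
$\sum_i(\alpha_i+\beta_i)\le1$. It is compact and metrizable in the topology of coordinatewise
convergence. Each $\omega$ gives a homomorphism $f\mapsto f(\omega)$ from $\Lambda$ to $\mathbb R$
through
$$
 p_1(\omega)=1,\qquad p_j(\omega)=\sum_i\alpha_i^j+(-1)^{j-1}\sum_i\beta_i^j,\quad j\ge2 .
$$
Put $M_n^\omega(\lambda)=\dim(\lambda)\,s_\lambda(\omega)$.

\begin{theorem}[Thoma \cite{Thoma}, cf.\ \cite{VK,KOO}]\label{Th_Thoma}
The formula $M_n=\int_\Omega M_n^\omega\,P(d\omega)$, $n\ge0$, is a bijection between Borel
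probability measures $P$ on $\Omega$ and coherent systems. Thus the coherent systems form a Choquet
simplex, and its extreme points are the pairwise distinct systems $\{M_n^\omega\}$,
$\omega\in\Omega$.
\end{theorem}

Bufetov and Gorin \cite{BG} obtained this as a corollary of a monotonicity theorem, which is the
main result of their article and the main subject of ours. Write
$S_m(\lambda)=\lambda_1+\dots+\lambda_m$. In the \emph{dominance order} on $\Y_n$, the relation
$\lambda\ge\nu$ means that $S_m(\lambda)\ge S_m(\nu)$ for every $m$.

\begin{definition}\label{Def_order}
For finite measures $\rho,\rho'$ on $\Y_n$ we write $\rho\ge\rho'$ if some measure on the set of
pairs $\{(\lambda,\nu):\lambda\ge\nu\}$ has first marginal $\rho$ and second marginal $\rho'$.
\end{definition}

Splitting the measure on pairs into atoms shows that this is the order used in \cite{BG}.

\begin{theorem}[{\cite[Theorem 1.4]{BG}}]\label{Th_mono}
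If $\rho\ge\rho'$ on $\Y_n$, then $\pi^n_k\rho\ge\pi^n_k\rho'$ for all $0\le k<n$.
\end{theorem}

We prove it by writing down the coupling. For $\lambda\in\Y_n$, $n\ge1$, let $\lambda-\square_r$ be
the result of shortening row $r$ by one box, and set
$$
 q_r(\lambda)=\frac{\dim(\lambda-\square_r)}{\dim(\lambda)},\qquad
 F_m(\lambda)=q_1(\lambda)+\dots+q_m(\lambda),
$$
where $q_r(\lambda)=0$ if $\lambda-\square_r$ is not a Young diagram. Then $F_0=0$ and $F_n=1$. For
$0<u\le1$ define
$$
 D_u\lambda=\lambda-\square_r,\qquad\text{where } F_{r-1}(\lambda)<u\le F_r(\lambda).
$$
When $u$ is uniformly distributed, $D_u\lambda$ has the law $\pi^n_{n-1}\delta_\lambda$, where
$\delta_\lambda$ is the unit mass at $\lambda$.

\begin{theorem}\label{Th_map}
For every $0<u\le1$ the map $D_u:\Y_n\to\Y_{n-1}$ preserves the dominance order.
\end{theorem}

So a single coupling serves all diagrams at once. For Markov kernels on general partially ordered
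sets this is strictly more than stochastic monotonicity, see \cite{FM}.

Section \ref{Sec_mono} contains the complete proofs of Theorems \ref{Th_mono} and \ref{Th_map}. Its
only outside input is the classical product formula for $\dim(\lambda)$. The rest of the article is
about the corollary. In Section \ref{Sec_large} we use monotonicity to approximate the projections
of a large diagram, and in Section \ref{Sec_Thoma} we conclude Theorem \ref{Th_Thoma}.

\subsection{Earlier work}

The only previous proof of Theorem \ref{Th_mono} known to us is the original one. It establishes
inequalities between the dimensions of four diagrams related by the move of one box, reduces the
theorem to the covering relations of the dominance order, reduces their two types to one, and then
matches the masses of the two projections after sorting the corners into three classes. We treat an
arbitrary pair $\lambda\ge\nu$ directly, so that no chains of moves, covering relations or matching
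of masses appear. The convexity that we use is already present in \cite{BG}: for the move of one
box, our inequalities between the numbers $q_r$ are those of \cite[Corollary 2.6]{BG}. Checking a
coupling only at the constraints which hold with equality is a standard device. Li \cite{Li}
recently applied it, together with formula \eqref{eq_q} below, to the different relation
``$\nu_i\le\lambda_i+1$ for all $i$''.

Theorem \ref{Th_Thoma} has many proofs: by complex analysis \cite{ASW,Edrei,Thoma}, by asymptotics
of characters and shifted symmetric functions \cite{VK,KOO}, and by representation theory
\cite{Ok}. Matveev \cite{Mat} proved its extension to Macdonald functions, conjectured by Kerov.
The derivation in \cite{BG} combines monotonicity with the ergodic method, a two-sided comparison
with specially chosen measures $M_n^\omega$, and the law of large numbers for these measures (for a
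recent short proof of that law see \cite{Gorin}). We replace these three steps by a one-sided
comparison coming from the Pieri rule. Our claim of simplicity for Theorem \ref{Th_Thoma} is
relative to \cite{BG}; proofs that start from exact character formulas are also short, and we do not
claim to improve on their length.

The estimate that we reach, Proposition \ref{Prop_approx}, is due to \cite{VK,KOO}, and so is the
compactness argument of Section \ref{Sec_Thoma}. What we add is the derivation of this estimate from
monotonicity. Splitting off one parameter at a time recalls the removal of poles in \cite{ASW,Mat}.
Bounding total variation by a monotone eigenfunction, as in Lemma \ref{Lem_content}, is a familiar
method for Markov chains, cf.\ \cite{Wilson}.

\section{Monotonicity in Young graph}\label{Sec_mono}

\subsection{Removal probabilities}

For $\lambda\in\Y_n$ and any $N$ not less than the number of its rows, Frobenius' formula
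\cite[(4.11)]{FH} reads
$$
 \dim(\lambda)=\frac{n!}{x_1!\cdots x_N!}\prod_{1\le i<j\le N}(x_i-x_j),\qquad x_i=\lambda_i+N-i.
$$
We take $N=n$. Shortening row $r$ replaces $x_r$ by $x_r-1$, and hence
\begin{equation}\label{eq_q}
 q_r(\lambda)=\frac{x_r}{n}\prod_{s\ne r}\Bigl(1-\frac1{x_r-x_s}\Bigr),\qquad 1\le r\le n.
\end{equation}
This also holds when $\lambda-\square_r$ is not a diagram, since then $x_{r+1}=x_r-1$ or $x_r=0$.
All factors in \eqref{eq_q} are non-negative.

Let $x_1\ge\dots\ge x_m$ and $y_1\ge\dots\ge y_m$ be real numbers with partial sums $X_j$ and $Y_j$.
One says that $x$ \emph{majorizes} $y$ if $X_j\ge Y_j$ for all $j$ and $X_m=Y_m$. In that case
\emph{Karamata's inequality} states that $\sum f(x_i)\ge\sum f(y_i)$ for every function $f$ convex
on an interval containing these numbers. For smooth $f$, which is all we need, it is a summation by
parts:
$$
 \sum_i\bigl(f(x_i)-f(y_i)\bigr)\ge\sum_i f'(y_i)(x_i-y_i)
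 =\sum_{j<m}\bigl(f'(y_j)-f'(y_{j+1})\bigr)(X_j-Y_j)\ge0 .
$$
We apply it to $\log(1+1/t)$, which is convex for $t>0$, and to $\log(1-1/t)$, which is concave for
$t>1$.

\begin{proposition}\label{Prop_tight}
Let $\lambda\ge\nu$ in $\Y_n$ and $1\le m<n$. If $S_m(\lambda)=S_m(\nu)$, then
$F_m(\lambda)\le F_m(\nu)$.
\end{proposition}

\begin{proof}
Put $x_i=\lambda_i+n-i$ and $y_i=\nu_i+n-i$. By assumption $(x_1,\dots,x_m)$ majorizes
$(y_1,\dots,y_m)$, and $(x_{m+1},\dots,x_n)$ majorizes $(y_{m+1},\dots,y_n)$. In particular
$\nu_m\ge\lambda_m\ge\lambda_{m+1}$, so
$$
 \kappa=(\nu_1,\dots,\nu_m,\lambda_{m+1},\dots,\lambda_n)
$$
belongs to $\Y_n$. We show that $F_m(\lambda)\le F_m(\kappa)\le F_m(\nu)$.

For $r>m$, the products \eqref{eq_q} for $\lambda$ and $\kappa$ differ only in the factors with
$s\le m$, and Karamata's inequality gives
$$
 \prod_{s\le m}\Bigl(1+\frac1{x_s-x_r}\Bigr)\ge\prod_{s\le m}\Bigl(1+\frac1{y_s-x_r}\Bigr).
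$$
Thus $q_r(\lambda)\ge q_r(\kappa)$. Summing over $r>m$ we get $1-F_m(\lambda)\ge1-F_m(\kappa)$.

For $r\le m$, the products \eqref{eq_q} for $\kappa$ and $\nu$ differ only in the factors with
$s>m$, and Karamata's inequality gives
$$
 \prod_{s>m}\Bigl(1-\frac1{y_r-x_s}\Bigr)\le\prod_{s>m}\Bigl(1-\frac1{y_r-y_s}\Bigr).
$$
(If $y_r-x_{m+1}=1$, the left side is zero. Otherwise all denominators exceed $1$, because
$y_{m+1}\le x_{m+1}$.) Thus $q_r(\kappa)\le q_r(\nu)$. Summing over $r\le m$ we get
$F_m(\kappa)\le F_m(\nu)$.
\end{proof}

\subsection{Proof of Theorems \ref{Th_mono} and \ref{Th_map}}

\begin{proof}[Proof of Theorem \ref{Th_map}]
Let $\lambda\ge\nu$ and $1\le m<n$. By the definition of $D_u$,
$$
 S_m(D_u\lambda)-S_m(D_u\nu)=S_m(\lambda)-S_m(\nu)
 -\mathbf 1_{u\le F_m(\lambda)}+\mathbf 1_{u\le F_m(\nu)}.
$$
The right side is non-negative: this is clear if $S_m(\lambda)-S_m(\nu)\ge1$, and it follows from
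Proposition \ref{Prop_tight} if $S_m(\lambda)=S_m(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_mono}]
Take a measure on pairs $\lambda\ge\nu$ with marginals $\rho,\rho'$, multiply it by Lebesgue measure
on $(0,1]$, and apply the map $(\lambda,\nu,u)\mapsto(D_u\lambda,D_u\nu)$. The image has marginals
$\pi^n_{n-1}\rho$ and $\pi^n_{n-1}\rho'$, and it lives on ordered pairs by Theorem \ref{Th_map}.
Repeat this $n-k$ times.
\end{proof}

\section{Projections of a large diagram}\label{Sec_large}

Take $\lambda\in\Y_n$ with $d$ boxes on the diagonal, so that $d\le\sqrt n$. Remove its first row,
then the first column of what is left, then the first row of what is left, and so on. The pieces
have lengths $a_i=\lambda_i-i+1$ and $b_i=\lambda'_i-i$, $1\le i\le d$, which add up to $n$. Define
$$
 \omega_\lambda=\bigl((a_1/n,\dots,a_d/n,0,\dots),\ (b_1/n,\dots,b_d/n,0,\dots)\bigr)\in\Omega .
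$$

\begin{proposition}\label{Prop_approx}
For each $k\ge1$ there is a constant $C_k$ such that, for all $n\ge k$, $\lambda\in\Y_n$ and
$\mu\in\Y_k$,
$$
 \bigl|(\pi^n_k\delta_\lambda)(\mu)-M_k^{\omega_\lambda}(\mu)\bigr|\le C_k/\sqrt n .
$$
\end{proposition}

The idea is to detach the pieces one after another. By the Pieri rule, detaching a row moves mass
only upwards in the dominance order. By monotonicity, the effect on $\Y_k$ is then controlled by one
expectation, which turns out to be $O(1/n)$. There are at most $2\sqrt n$ pieces.

We use four textbook facts from \cite[Chapter I, Sections 2--5]{M}. As usual $h_a=s_{(a)}$ and
$e_a=s_{(1^a)}$.
\begin{itemize}
\item \emph{Pieri rule.} $h_as_\mu$ is the sum of $s_\nu$ over all $\nu$ with $|\nu|=|\mu|+a$ and
$\nu_1\ge\mu_1\ge\nu_2\ge\mu_2\ge\cdots$. The case $a=1$ has the adjoint form
$\partial s_\lambda=\sum_{\mu\nearrow\lambda}s_\mu$, where $\partial=\partial/\partial p_1$.
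\item \emph{Transposition.} The automorphism $\iota:p_j\mapsto(-1)^{j-1}p_j$ takes $s_\lambda$ to
$s_{\lambda'}$.
\item \emph{Cauchy identity.} $\sum_\mu s_\mu(\omega)s_\mu=\exp\sum_{j\ge1}p_j(\omega)p_j/j$.
Likewise, $\sum_{a\ge0}t^ah_a=\exp\sum_{j\ge1}t^jp_j/j$.
\item \emph{Hook--content formula.} The homomorphism sending every $p_j$ to $N$ sends
$$
 J_\lambda:=\frac{|\lambda|!}{\dim(\lambda)}\,s_\lambda
 \qquad\text{to}\qquad\prod_{(i,j)\in\lambda}(N+j-i).
$$
\end{itemize}

Let $c(\lambda)=\sum_{(i,j)\in\lambda}(j-i)$. For a probability measure $\rho$ on $\Y_m$, let
$J_\rho$ and $c(\rho)$ be the $\rho$-averages of $J_\lambda$ and $c(\lambda)$. The two highest powers
of $N$ in the hook--content formula show that
\begin{equation}\label{eq_top}
 J_\rho=p_1^m+c(\rho)\,p_1^{m-2}p_2+(\text{other monomials in power sums}).
\end{equation}
The formula for $\partial s_\lambda$ says that $\partial J_\rho=mJ_{\pi^m_{m-1}\rho}$, and therefore
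\begin{equation}\label{eq_deriv}
 \partial^{\,m-j}J_\rho=\frac{m!}{j!}\,J_{\pi^m_j\rho},\qquad 0\le j\le m .
\end{equation}

The next lemma is the one place where monotonicity enters. We write $\dv$ for the total variation
distance.

\begin{lemma}\label{Lem_content}
If $\rho\ge\rho'$ are probability measures on $\Y_m$ and $2\le j\le m$, then
$$
 \dv(\pi^m_j\rho,\pi^m_j\rho')\le\frac{j(j-1)}{m(m-1)}\bigl(c(\rho)-c(\rho')\bigr).
$$
\end{lemma}

\begin{proof}
We have $c(\mu)=\sum_i\binom{\mu_i}2-\sum_{i\ge1}(|\mu|-S_i(\mu))$. In the dominance order the first
sum is non-decreasing, by Karamata's inequality, and the second is strictly decreasing. So
$\mu>\mu^*$ implies $c(\mu)-c(\mu^*)\ge1$. By Theorem \ref{Th_mono} there is a random pair
$\mu\ge\mu^*$ with laws $\pi^m_j\rho$ and $\pi^m_j\rho'$. Hence
$$
 \dv(\pi^m_j\rho,\pi^m_j\rho')\le{\rm Prob}(\mu\ne\mu^*)\le c(\pi^m_j\rho)-c(\pi^m_j\rho').
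$$
Finally, the coefficient of $p_1^{j-2}p_2$ in \eqref{eq_deriv} gives
$c(\pi^m_j\rho)=\frac{j(j-1)}{m(m-1)}c(\rho)$, and the same holds for $\rho'$.
\end{proof}

Fix $n\ge k\ge1$. Let $A$ be the finite-dimensional algebra obtained from $\Lambda$ by discarding
all terms of degree greater than $k$. Below, $O(\cdot)$ refers to a fixed norm on $A$, with constants
depending only on $k$. Define a homomorphism $T:\Lambda\to A$ by
$$
 Tp_1=1+p_1/n,\qquad Tp_j=p_j/n^j,\quad j\ge2 .
$$
Taylor's formula in $p_1$ and \eqref{eq_deriv} give, for a probability measure $\rho$ on $\Y_m$,
\begin{equation}\label{eq_T}
 TJ_\rho=\sum_{j=0}^{\min(k,m)}\binom mj n^{-j}\,J_{\pi^m_j\rho}.
\end{equation}
For $m\le n$ this element is $O(1)$ and has constant term $1$. On elements of $A$ with constant term
$1$ the logarithm is a polynomial map, and so is its inverse, the exponential. Both are thus
Lipschitz on bounded sets.

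\begin{lemma}\label{Lem_row}
Let $\lambda\in\Y_m$ with $1\le m\le n$, and put $a=\lambda_1$,
$\bar\lambda=(\lambda_2,\lambda_3,\dots)$. Then
$$
 \log TJ_\lambda=\log TJ_{\bar\lambda}+\sum_{j=1}^k\Bigl(\frac an\Bigr)^j\frac{p_j}j+O(1/n).
$$
\end{lemma}

\begin{proof}
By the Pieri rule, $J_{(a)}J_{\bar\lambda}=\sum_\nu\rho(\nu)J_\nu$ with $\rho(\nu)\ge0$. Every $\nu$
which occurs has $\nu_i\le\lambda_i$ for all $i\ge2$, and so $\nu\ge\lambda$. Comparing the two
coefficients displayed in \eqref{eq_top}, we find that $\rho$ is a probability measure and that
$$
 c(\rho)=c((a))+c(\bar\lambda)=c(\lambda)+|\bar\lambda|.
$$
The last equality holds because the boxes of $\bar\lambda$ lie one row lower in $\lambda$. Thus
$\rho\ge\delta_\lambda$ and $c(\rho)-c(\lambda)\le n$. For $2\le j\le m$, Lemma \ref{Lem_content}
yields
$$
 \binom mj n^{-j}\,\dv(\pi^m_j\rho,\pi^m_j\delta_\lambda)\le\binom{m-2}{j-2}n^{1-j}\le\frac1n ,
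$$
and for $j\le1$ the two projections coincide. Now \eqref{eq_T} shows that
$$
 TJ_{(a)}\cdot TJ_{\bar\lambda}=TJ_\lambda+O(1/n).
$$
Formula \eqref{eq_T} for a single row also gives
$$
 TJ_{(a)}=\sum_{j=0}^k\frac{a(a-1)\cdots(a-j+1)}{n^j}\,h_j
 =\sum_{j=0}^k\Bigl(\frac an\Bigr)^jh_j+O(1/n).
$$
Take logarithms in the last two relations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_approx}]
The automorphism $\iota$ commutes with $T$ and takes $J_\lambda$ to $J_{\lambda'}$. So Lemma
\ref{Lem_row} also applies to the removal of a first column of length $b$, with $(-1)^{j-1}(b/n)^j$
in place of $(a/n)^j$. Remove the at most $2\sqrt n$ pieces of $\lambda$ in turn and add up the
resulting relations. As $TJ_\emptyset=1$, we obtain
$$
 \log TJ_\lambda=\sum_{j=1}^kp_j(\omega_\lambda)\frac{p_j}j+O(n^{-1/2}).
$$
Since $|p_j(\omega_\lambda)|\le1$, we may exponentiate, and the Cauchy identity gives
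$$
 TJ_\lambda=\sum_{|\mu|\le k}s_\mu(\omega_\lambda)s_\mu+O(n^{-1/2}).
$$
By \eqref{eq_T}, the coefficient of $s_\mu$, $\mu\in\Y_k$, on the left is
$$
 \frac{n(n-1)\cdots(n-k+1)}{n^k}\cdot\frac{(\pi^n_k\delta_\lambda)(\mu)}{\dim(\mu)}
 =\frac{(\pi^n_k\delta_\lambda)(\mu)}{\dim(\mu)}+O(1/n).\qedhere
$$
\end{proof}

\section{Proof of Thoma theorem}\label{Sec_Thoma}

What remains is the usual compactness argument, cf.\ \cite{KOO}, which we include for completeness.

\begin{proof}[Proof of Theorem \ref{Th_Thoma}]
On $\Omega$ we have $\alpha_i,\beta_i\le1/i$, so the series defining $p_j(\omega)$, $j\ge2$, converge
uniformly. Hence $f(\omega)$ is continuous for each $f\in\Lambda$.

\emph{Each $\{M_n^\omega\}$ is a coherent system.} The Pieri rule and $p_1(\omega)=1$ give
$s_\mu(\omega)=\sum_{\lambda:\,\mu\nearrow\lambda}s_\lambda(\omega)$. This is the relation
$\pi^n_{n-1}M^\omega_n=M^\omega_{n-1}$, and it shows that every $M_n^\omega$ has total mass
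$s_\emptyset(\omega)=1$. If $\omega$ has finitely many non-zero coordinates and their sum is $1$,
then by the Cauchy identity
$$
 \sum_\mu s_\mu(\omega)s_\mu=\prod_i\Bigl(\sum_{a\ge0}\alpha_i^ah_a\Bigr)
 \Bigl(\sum_{b\ge0}\beta_i^be_b\Bigr),
$$
so $s_\mu(\omega)\ge0$ by the Pieri rule and its transpose. Such points are dense in $\Omega$: keep
the first $N$ coordinates of $\alpha$ and of $\beta$, split the missing mass into $N$ equal new
coordinates of $\alpha$, reorder, and let $N\to\infty$. So $s_\mu\ge0$ on all of $\Omega$. It follows
that every $P$ defines a coherent system.

\emph{Existence of $P$.} Given a coherent system $\{M_n\}$, let $P_n$ be the image of $M_n$ under
$\lambda\mapsto\omega_\lambda$. Averaging Proposition \ref{Prop_approx} over $M_n$ gives, for
$\mu\in\Y_k$,
$$
 M_k(\mu)=(\pi^n_kM_n)(\mu)=\int_\Omega M_k^\omega(\mu)\,P_n(d\omega)+O(n^{-1/2}).
$$
As $\Omega$ is compact, the sequence $P_n$ has a weak limit point $P$, and
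$M_k=\int M_k^\omega\,P(d\omega)$ for all $k$.

\emph{Uniqueness of $P$.} The system $\{M_n\}$ determines the $P$-integrals of all functions
$f(\omega)$, $f\in\Lambda$. These functions form an algebra containing the constants. They separate
points, because for $|z|>1$
$$
 \sum_{j\ge2}p_j(\omega)z^{1-j}=\sum_i\frac{\alpha_i^2}{z-\alpha_i}-\sum_i\frac{\beta_i^2}{z+\beta_i},
$$
and the right side is meromorphic in $z\ne0$, with poles and residues that recover the non-zero
coordinates of $\omega$ and their multiplicities. By the Stone--Weierstrass theorem the algebra is
dense in $C(\Omega)$, so $P$ is determined.

The map $P\mapsto\{M_n\}$ is therefore a continuous affine bijection defined on the compact simplex
of probability measures on $\Omega$. The extreme points of that simplex are the point masses, which
gives the last assertion.
\end{proof}

\end{document}
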